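\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}
\newtheorem{com}{Comment}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{On the Hausdorff dimension of Julia sets\\ near real parabolic parameters: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levin and Zinsmeister proved that, for $d$ even, the Julia set of $z^d+c$ has dimension greater than $2d/(d+1)$ on an open set of real parameters accumulating at every saddle-node parameter of period at least $2$. We give a proof in which the Schwarz lemma and Koebe's distortion theorem replace the theory of parabolic implosion.
\end{abstract}

\section{Introduction and statement of the result}

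Throughout, $d\ge2$ is an even integer and $J_c$ is the Julia set of
$$f_c(z)=z^d+c,$$
that is, the boundary of the set of points with bounded orbit. We write $HD$ for Hausdorff dimension.

For $d=2$, Shishikura \cite{Shi} showed that $HD(J_c)=2$ for generic $c$ in the boundary of the Mandelbrot set. He perturbed parabolic cycles with many petals; see \cite{Mc} for another treatment of this mechanism. Real parameters are harder, because a real saddle-node has a single petal. Levin and Zinsmeister \cite{LZ} discovered that the critical point can stand in for the missing petals, and obtained Theorem~\ref{t} below. Dudko, Gorbovickis and Tucker \cite{DGT} later proved by computer that the quadratic Feigenbaum Julia set has dimension above $1.49781$. This improves the bound on the supremum over real $c$ when $d=2$, but it does not give the theorem, for which we know of no proof other than the one in \cite{LZ}.

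That proof uses Fatou coordinates and their asymptotics, the Douady--Lavaurs convergence theorem, the positivity of the formal invariant of the parabolic point, and the theory of infinite iterated function systems. The aim of this note is to do without all four. From \cite{LZ} we keep the idea of sending the critical point back to the place of the parabolic point, and the resulting gain of a $d$-th root. The dimension estimate is different. We work with the perturbed polynomial itself and follow one backward orbit $(z_n)$, which spirals into a fixed point $p$ close to the real axis. At the exponent $2d/(d+1)$, the series to be estimated dominates $\sum|z_n-p|^2$. A telescoping identity shows that this sum is at least a constant times $\log(1/\im p)$, and the result follows.

\begin{theo}[Levin--Zinsmeister]\label{t}
Let $d$ be even, and denote by $N$ the set of real $c$ for which $f_c$ has a cycle of period at least $2$ with multiplier $1$. There is an open set $Y\subset\R$, with $N\subset\overline Y$, such that every $c\in Y$ has a connected Julia set satisfying
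$$HD(J_c)>\theta:=\frac{2d}{d+1}.$$
\end{theo}

\begin{com}
The bound is attained on the limit set of finitely many contracting inverse branches. So, as in \cite{LZ}, it holds for the hyperbolic dimension too.
\end{com}

\begin{com}
Two of our tools are borrowed from real one-dimensional dynamics \cite{MS}: the extension of real inverse branches to slit planes (the Epstein class), and the fact that cross-ratios are distorted only at second order. Comparing the derivative of an iterate with the step of an orbit is also a standard use of Koebe's theorem.
\end{com}

\section{Proof of the theorem}

We quote three general results, all of which also underlie the proof in \cite{LZ}.

\begin{itemize}
\item[(F)] \emph{Fatou's theorem} \cite[\S\S8, 10]{Mi}. Every cycle of immediate attracting or parabolic basins contains a critical point.

\item[(T)] \emph{Transversality} \cite[\S2.2]{GO}. If $\alpha$ has period $k$ and multiplier $1$ under $f_{c_0}$, then $\partial_c f_c^k(\alpha)\ne0$ at $c=c_0$.

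\item[(B)] \emph{Bowen's formula} \cite[Ch.~9]{PU}. Let $B$ be a disk. Let finitely many maps $\psi_i$, univalent near $\overline B$, send $\overline B$ to pairwise disjoint subsets of $B$. The dimension of their limit set is the zero of the strictly decreasing function
$$\mathcal P(t)=\lim_{l\to\infty}\frac1l\log\sum_{i_1,\dots,i_l}|(\psi_{i_1}\circ\dots\circ\psi_{i_l})'(z)|^t,\qquad z\in B.$$
By the chain rule, if $\sum_i|\psi_i'|^\theta>1$ on $\overline B$, then $\mathcal P(\theta)>0$ and the dimension exceeds $\theta$.
\end{itemize}

By an \emph{inverse branch} of $f_c$ we mean a holomorphic right inverse of one of its iterates; such a map is univalent. The upper half-plane is $\HH$, and $\rho$ is its hyperbolic distance. For an open interval $T$ we put $\C_T=(\C\setminus\R)\cup T$.

\paragraph{The parabolic map.}
Fix $c_0\in N$, let $k\ge2$ be the period of the cycle, and write $f=f_{c_0}$, $F_c=f_c^k$, $F=f^k$. By (F), $f$ has no other attracting or parabolic cycle, there is one petal at each point of the cycle, and $0$ lies in the immediate basin $\Delta$ of one of these points, $\alpha$.

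The orbit of $0$ is monotone if $c\ge0$, and it escapes or lands on a fixed point if $c\le-2^{1/(d-1)}$. So $c_0$ lies in the open interval $(-2^{1/(d-1)},0)$. For $c$ in this interval $f_c$ preserves $[c,-c]$, and $J_c$ is connected. It therefore suffices to find real parameters arbitrarily close to $c_0$, each with a neighborhood on which $HD(J_c)>\theta$.

The point $\alpha=\lim F^n(0)$ is real. The domain $\Delta$ is simply connected and symmetric in both axes, so it meets $\R$ in the interval with endpoints $\pm\alpha$. Conjugating the family by $z\mapsto-z$ if necessary, we assume $\alpha>0$. For $0<i<k$ the set $f^i(\Delta)$ misses $\Delta$. Hence $F'$ does not vanish on $(0,\alpha]$, and is positive there. Since $[0,\alpha)$ is attracted to $\alpha$, we have $F(x)>x$ on it. As there is one petal, $F''(\alpha)>0$.

Let $b$ be the least $x\ge\alpha$ such that $|f^i(x)|\le\alpha$ for some $0<i<k$. It exists, because the positive zero of $f$ is such a point. Also $b>\alpha$, because $\alpha$ is the only point of the cycle in $[-\alpha,\alpha]$. Thus $f^i(b)=\pm\alpha$ for some $i$, so $b$ is an iterated preimage of $\alpha$. Moreover
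\begin{equation}\label{real}
F'>0\ \text{ on }(0,b],\qquad F(x)>x\ \text{ on }[0,b]\setminus\{\alpha\}.
\end{equation}
Indeed, $|f^i|\ge\alpha$ on $[\alpha,b]$ for $0\le i<k$, which gives the first inequality. If $F$ had fixed points in $(\alpha,b]$, the first one, $\alpha'$, would attract $(\alpha,\alpha')$, and so would belong to our cycle. Then some $f^i$ with $0<i<k$ would send $(\alpha,\alpha')$ into $\Delta$, contrary to the choice of $b$.

The map $F$ sends $\Delta$ onto itself and is positive on $\Delta\cap\R$, so $0$ has a non-real preimage under $F$. The preimages of that point under $f$ lie off both axes. By symmetry, there is $\omega$ in the open second quadrant with $f^{k+1}(\omega)=0$. We fix a disk $B$ centered at $\omega$ whose closure lies in that quadrant.

\paragraph{The perturbed map.}
By (T) and (\ref{real}), there is an open interval $I$ with endpoint $c_0$ such that, for $c\in I$,
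\begin{equation}\label{pert}
F_c'>0\ \text{ on }(0,b],\qquad F_c(x)>x\ \text{ on }[0,b].
\end{equation}
(For the first inequality, apply continuity to the polynomial $F_c'(x)/x^{d-1}$.) The double fixed point $\alpha$ splits into two fixed points $p\in\HH$ and $\bar p$. They are continuous in $c\in I$ and tend to $\alpha$ as $c\to c_0$. We shorten $I$ whenever needed. The letter $C$ denotes positive constants that may change from line to line but do not depend on $c$, $n$ or $z$.

Let $\phi=\phi_c$ be the inverse of $F_c|_{(0,b)}$. All critical values of $F_c$ are real, so $\phi$ extends to an inverse branch on $\C_{(F_c(0),b)}$. It commutes with complex conjugation, converges near $\alpha$ to $\phi_{c_0}$, and fixes $p$ and $\bar p$. Since $F_c$ is real on both axes, $\phi(\HH)$ avoids them, and therefore lies in the first quadrant. This has two consequences.
\begin{itemize}
\item By the Schwarz lemma, $\phi$ does not increase $\rho$, and $\phi^n\to p$ uniformly on compact subsets of $\HH$.
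\item The sets $\phi^n(\overline B)$, $n\ge0$, are pairwise disjoint, because $\phi$ is injective and $\overline B\cap\phi(\HH)=\emptyset$.
\end{itemize}

The first lemma describes how $B$ spirals into $p$. The second brings the spiral back to $B$ through the critical point.

\begin{lem}\label{spiral}
Let $U$ be a disk centered at $\alpha$. For every $c\in I$ close enough to $c_0$ there is $n_0$ such that, for all $z\in\overline B$ and $n\ge n_0$, the point $z_n=\phi^n(z)$ lies in $U$, and
\begin{gather}
|(\phi^n)'(z)|\ge C^{-1}|z_n-p|\,|z_n-\bar p|,\label{der}\\
\sum_{n\ge n_0}|z_n-p|^2\ge C^{-1}\log\frac1{\im p}.\label{sum}
\end{gather}
\end{lem}

\begin{lem}\label{return}
There are a disk $U$ centered at $\alpha$ and a sequence of parameters $c\in I$ tending to $c_0$, for each of which $f_c$ has an inverse branch $h:U\cap\HH\to B$ with
$$|h'(z)|\ge C^{-1}|z-\bar p|^{1/d-1}.$$
\end{lem}

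Let us deduce the theorem. Take $U$, $c$ and $h$ from Lemma~\ref{return}, and put
$$\psi_n=h\circ\phi^n,\qquad n\ge n_0.$$
These inverse branches are defined near $\overline B$ and send it to pairwise disjoint subsets of $B$. Since $|z_n-\bar p|\ge|z_n-p|$, the two derivative bounds give
$$|\psi_n'(z)|\ge C^{-1}|z_n-p|\,|z_n-\bar p|^{1/d}\ge C^{-1}|z_n-p|^{1+1/d}.$$
But $(1+1/d)\theta=2$. So, by (\ref{sum}), once $c$ is close enough to $c_0$,
$$\sum_{n\ge n_0}|\psi_n'(z)|^\theta\ge C^{-1}\log\frac1{\im p}>1\qquad\text{for all }z\in\overline B.$$
Fix such a $c$. By compactness, some finite partial sum already exceeds $1$ on $\overline B$. By the implicit function theorem, the finitely many branches involved persist for all $c'$ near $c$. They still have disjoint images in $B$ and still satisfy the inequality. By (B), their limit set has dimension greater than $\theta$. This set lies in $J_{c'}$, since the fixed points of compositions of the branches are dense in it and are repelling periodic points of $f_{c'}$. The theorem follows.

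\paragraph{Proof of Lemma~\ref{spiral}.}
At $\alpha$, the function $\phi_{c_0}(z)-z$ has a zero of order exactly two. After shrinking $U$ and $I$ we may therefore assume that
\begin{equation}\label{step}
|\phi(z)-z|\ge C^{-1}|z-p|\,|z-\bar p|\qquad\text{on }U,
\end{equation}
and that the principal branch of
$$L(x,y)=\log\frac{\phi(x)-\phi(y)}{x-y}$$
is holomorphic on $U\times U$, with $|\partial_x\partial_yL|\le C$.

We measure the distance to $p$ by
$$W(z)=\frac{|z-\bar p|^2}{\im z}=4\im p\,\cosh^2\frac{\rho(z,p)}2,\qquad z\in\HH.$$
The first expression gives $W(z)\ge|z-\bar p|\ge\im z$. The second gives $W\circ\phi\le W$ and $W(z')\le e^{\rho(z,z')}W(z)$. Since $\phi$ commutes with conjugation and fixes $p$, we have
$$L(z,\bar z)=\log\frac{\im\phi(z)}{\im z},\quad L(p,\bar p)=0,\quad L(z,\bar p)+L(p,\bar z)=\log\frac{|\phi(z)-\bar p|^2}{|z-\bar p|^2}$$
for $z\in U\cap\HH$. Hence
\begin{equation}\label{key}
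\begin{split}
\log\frac{W(z)}{W(\phi(z))}&=L(z,\bar z)-L(z,\bar p)-L(p,\bar z)+L(p,\bar p)\\
&=\int_p^z\!\!\int_{\bar p}^{\bar z}\partial_x\partial_yL\;dy\,dx\ \le\ C|z-p|^2 .
\end{split}
\end{equation}

Fix $r>0$ smaller than half the radius of $U$ and smaller than the distance from $B$ to $\R$. For $c$ close to $c_0$, the set $\{W<r\}$ is a $\phi$-invariant neighborhood of $p$, contained in $U$ and disjoint from $\overline B$. Let $n_0\ge1$ be the first time at which it contains $\phi^{n}(\overline B)$. Then $z_n\in U$ for all $n\ge n_0$.

The compact set $F^{-1}(\overline B)$ misses $\R$. So, as $c\to c_0$, the set $\overline B\cup\phi(\overline B)$ stays in a fixed compact set $K\subset\HH$, of hyperbolic diameter $R$, say. Some point of $\phi^{n_0-1}(\overline B)$ has $W\ge r$, and by the Schwarz lemma it is within hyperbolic distance $R$ of $z_{n_0}$. Thus $W(z_{n_0})\ge e^{-R}r$. Summing (\ref{key}) along the orbit, which tends to $p$, we obtain
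$$C\sum_{n\ge n_0}|z_n-p|^2\ge\log\frac{W(z_{n_0})}{W(p)}\ge\log\frac{e^{-R}r}{4\im p}.$$
This gives (\ref{sum}) for $c$ close to $c_0$.

Finally, $\phi^n$ is univalent on $\HH$, and $z$ and $\phi(z)$ belong to $K$. By Koebe's theorem,
$$|\phi(z_n)-z_n|=|\phi^n(\phi(z))-\phi^n(z)|\le C|(\phi^n)'(z)|.$$
Together with (\ref{step}), this is (\ref{der}).\hfill$\square$

\paragraph{Proof of Lemma~\ref{return}.}
We first choose the parameters. Define $\beta\in(\alpha,b)$ by $F^2(\beta)=b$. It is an iterated preimage of $\alpha$, so its orbit avoids $0$. Hence, for $c$ near $c_0$, there is an inverse branch $\chi=\chi_c$ of $f_c$ on a fixed disk around $\alpha$, real on the real line and continuous in $c$, with $\chi_{c_0}(\alpha)=\beta$. Put $v=\re p$ and $\beta_c=\chi(v)$.

By (\ref{pert}), the orbit of $0$ under $F_c$ increases until it leaves $[0,b]$. Let $m=m(c)$ be the first time at which $F_c^m(0)\ge\beta_c$. The function $m(c)$ is locally constant wherever this inequality is strict. It tends to infinity as $c\to c_0$, because $F^n(0)<\alpha<\beta$ for all $n$. So there is a sequence of parameters $c\to c_0$ in $I$ with
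$$F_c^m(0)=\beta_c .$$
From now on $c$ belongs to this sequence.

The map $\phi^{m-1}$ is defined on the interval $(F_c^{m-1}(0),b)=(\phi(\beta_c),b)$, whose left endpoint tends to $\phi_{c_0}(\beta)<\beta$. Hence it is univalent on $\C_T$ for a fixed open interval $T\supset[\beta,F(\beta)]$. It sends the pair $\beta_c,\,F_c(\beta_c)$ to the pair $F_c(0),\,F_c^2(0)$, and each pair converges to two distinct points. By Koebe's theorem, $|(\phi^{m-1})'|$ is bounded above and away from zero on compact subsets of $\C_T$, uniformly in $c$. So, on a small disk $U$ centered at $\alpha$, the inverse branch $g=\phi^{m-1}\circ\chi$ satisfies $g(v)=F_c(0)$ and $C^{-1}\le|g'|\le C$. In particular
\begin{equation}\label{g}
|g(z)-F_c(0)|\le C|z-v|\qquad\text{on }U.
\end{equation}

It remains to pull back through the critical point. Write $F_c=F_c(0)+u_c^d$ near $0$, where $u_c$ is a local coordinate depending continuously on $c$. Let $\tau$ be the local inverse of $u_c\circ f_c^{k+1}$ near $\omega$. On a fixed small disk $D$ centered at $0$ we have
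$$\tau(D)\subset B,\qquad|\tau'|\ge C^{-1},\qquad f_c^{2k+1}(\tau(\zeta))=F_c(0)+\zeta^d .$$
The function $g-F_c(0)$ vanishes only at the real point $v$, so it has a holomorphic $d$-th root on $U\cap\HH$. By (\ref{g}), this root takes values in $D$ if $U$ is small enough. Then
$$h=\tau\circ\big(g-F_c(0)\big)^{1/d}:\ U\cap\HH\to B$$
is an inverse branch, since $f_c^{2k+1}\circ h=g$. Using (\ref{g}) and the inequality $|z-v|\le|z-\bar p|$ on $\HH$, we get
$$|h'(z)|\ge C^{-1}|g(z)-F_c(0)|^{1/d-1}\ge C^{-1}|z-\bar p|^{1/d-1}.\eqno\square$$

\end{document}
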